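\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\op{\oplus} \def\ot{\otimes} \def\k{\Bbbk}
\def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\Hom{\operatorname{Hom}} \def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}} \def\THH{\operatorname{THH}}
\def\pd{\operatorname{pd}} \def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\hb{\mathsf{b}} \def\cB{\mathsf{B}} \def\ba{\mathbf{a}}
\def\m{\mathfrak{m}} \def\cE{\mathcal{E}} \def\cV{\mathcal{V}}

\begin{document}
\title[Calabi-Yau skew polynomial algebras]{\bf Calabi-Yau skew polynomial algebras with coefficients in homologically smooth algebras}
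\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a homologically smooth algebra over a field of characteristic zero, $\sigma$ an automorphism of $A$ and $\delta$ a $\sigma$-derivation. We prove that $A[z;\sigma,\delta]$ is Calabi-Yau if and only if $A$ is twisted Calabi-Yau, $\sigma$ is a Nakayama automorphism of $A$, and $\delta$ has zero divergence with respect to some volume form. No grading, chain condition or condition on zero divisors is assumed. We also give a closed formula for the Nakayama automorphism of every Ore extension of a twisted Calabi-Yau algebra. The necessity of the criterion rests on a vanishing theorem for the top Hochschild homology of a nilpotent ideal, which also shows that every twisted Calabi-Yau algebra has reduced center.
\end{abstract}

\maketitle

\section*{Introduction}

All algebras are nonzero algebras over a field $\k$ of characteristic zero, and $A^e=A\ot A^{op}$. For an $A$-bimodule $M$ and an automorphism $\tau$ of $A$, we write $M_\tau$ (resp.\ ${}_\tau M$) for $M$ with its right (resp.\ left) action twisted by $\tau$. An algebra $A$ is {\it twisted Calabi-Yau} of dimension $d$ if

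(i) $A$ is {\it homologically smooth}, meaning that the bimodule $A$ has a finite resolution by finitely generated projective bimodules;

(ii) $\Ext^i_{A^e}(A,A\ot A)$ vanishes for $i\ne d$, and is isomorphic to $A_\xi$ for $i=d$, where $\xi$ is an automorphism of $A$.

\noindent Any such $\xi$ is a {\it Nakayama automorphism} of $A$, and $A$ is {\it Calabi-Yau} if $\xi$ can be taken to be the identity. The Ore extension $A[z;\sigma,\delta]$ is defined by $za=\sigma(a)z+\delta(a)$. Throughout, $\sigma$ is an automorphism and $\delta$ is a $\sigma$-derivation.

He, Van Oystaeyen and Zhang \cite{HVZ} proved that $A[z;\xi]$ is Calabi-Yau when $A$ is a Koszul Artin-Schelter (AS) regular algebra. Goodman and Kr\"ahmer \cite{GK} extended this to all twisted Calabi-Yau algebras. For such $A$, Liu, Wang and Wu \cite{LWW} showed that every $A[z;\sigma,\delta]$ is twisted Calabi-Yau, and that its Nakayama automorphism sends $z$ to $uz+v$ for some $u,v\in A$, which they left undetermined. The coefficient $u$ was identified in graded situations in \cite{ZVZ,SZL}. Both coefficients were computed by Liu and Ma \cite{LM} for polynomial algebras, and by Shen and Guo \cite{SG} for graded extensions of Koszul AS-regular algebras, where $v$ is a kind of divergence of $\delta$. In another direction, $A[z;\xi,\delta]$ is a deformed Calabi-Yau completion in the sense of Keller \cite{Ke}. Yeung \cite{Ye} proved that such a completion of a finitely cellular dg category is Calabi-Yau if its parameter lifts to negative cyclic homology.

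We determine exactly which Ore extensions of a homologically smooth algebra are Calabi-Yau. If $A$ is twisted Calabi-Yau of dimension $d$, an isomorphism $\Ext^d_{A^e}(A,A\ot A)\to A_\sigma$ is the same as a class $\eta\in H_d(A,A_\sigma)$ of a special kind, which we call a {\it $\sigma$-volume form}. Let $\iota_\delta$ be contraction with $\delta$, and let $\cB$ be Connes' operator. Our main result is the following (see Theorem \ref{main}).

\begin{thm}\label{A} Let $A$ be a homologically smooth algebra. Then $A[z;\sigma,\delta]$ is Calabi-Yau of dimension $d+1$ if and only if $A$ is twisted Calabi-Yau of dimension $d$, $\sigma$ is a Nakayama automorphism of $A$, and $\cB\iota_\delta\eta=0$ in $H_d(A,A)$ for some $\sigma$-volume form $\eta$.
\end{thm}

For $\delta=0$ the smoothness of $A$ need not be assumed, and we obtain the theorems of \cite{HVZ,GK} together with their converse. For $\delta\neq0$ it cannot be omitted (Example \ref{sharp}). When $A$ is finitely cellular, the ``if'' part is in substance Yeung's theorem. In general it follows from Theorem \ref{nak}, which computes $u$ and $v$ for every Ore extension of every twisted Calabi-Yau algebra.

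The ``only if'' part does not follow from such a formula. We have to show that $A$ is twisted Calabi-Yau at all, and we have to exclude that the Nakayama automorphism of the extension is conjugation by a unit of positive degree in $z$. The leading coefficient of such a unit generates a nilpotent ideal of $A$. It is excluded by the next result (see Theorem \ref{nil} and Corollary \ref{reduced}).

\begin{thm}\label{B} Assume $\pd_{A^e}A\le d$. If $\tau$ is an automorphism of $A$ and $I$ is a nilpotent ideal with $\tau(I)=I$, then $H_d(A,I_\tau)=0$. In particular, the center of a twisted Calabi-Yau algebra is reduced.
\end{thm}

This is in the spirit of Lenzing's theorem \cite{Le} on traces of nilpotent elements in rings of finite global dimension. Our proof uses cyclic $p$-th tensor powers and the Frobenius map, a method due to Kaledin \cite{Ka} and, for bimodule coefficients, to Lipshitz and Treumann \cite{LT} and Lawson \cite{La}. The closest result we know is in the recent preprint \cite{CYT}, where the reducedness of $HH^0$ of a Calabi-Yau category is deduced from the vanishing of traces of square-zero endomorphisms in characteristic $p$. As far as we can tell, its setting is that of proper categories, and we use nothing from it. Our algebras need not be proper or even finitely generated, and they need not have a reduction modulo any prime. We get around this in Section \ref{cyc} by making all constructions from finitely many data which do not depend on $p$.

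\section{Volume forms}\label{vol}

For an $A$-bimodule $M$, let $C_n(A,M)=M\ot(A/\k)^{\ot n}$ be the normalized Hochschild complex, with differential $\hb$ and homology $H_n(A,M)$. Connes' operator on $C(A,A)$ is
$$\cB(a_0\ot\cdots\ot a_n)=\sum_{i=0}^n(-1)^{ni}\,1\ot a_i\ot\cdots\ot a_n\ot a_0\ot\cdots\ot a_{i-1},$$
and it anticommutes with $\hb$ \cite{Lo}. If $\pd_{A^e}A\le d$, then $H_d(A,-)$ is left exact.

Suppose that a module $N$ over a ring $S$ has a resolution of length $\le d$ by finitely generated projective modules. Dualizing the last differential gives an isomorphism
\begin{equation}\label{tor}
\Tor_d^S(X,N)\cong\Hom_S(\Ext^d_S(N,S),X),
\end{equation}
natural in $X$ and $N$. Thus, if $A$ is homologically smooth with $\pd_{A^e}A\le d$, and $U=\Ext^d_{A^e}(A,A\ot A)$, then
\begin{equation}\label{pair}
H_d(A,M)\cong\Hom_{A^e}(U,M).
\end{equation}
Explicitly, write $\ba=a_1\ot\cdots\ot a_d$, and write a normalized $d$-cocycle with values in $A\ot A$ as $f(\ba)=\sum f'(\ba)\ot f''(\ba)$. Then (\ref{pair}) is induced by the pairing
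\begin{equation}\label{cap}
(m\ot\ba,\ f)\longmapsto\sum f''(\ba)\,m\,f'(\ba),
\end{equation}
which vanishes on boundaries. A class in $H_d(A,A_\tau)$ is a {\it $\tau$-volume form} if the corresponding map $U\to A_\tau$ is bijective. Recall also that the Hochschild dimension $\pd_{A^e}A$ of a homologically smooth algebra is the largest $i$ with $\Ext^i_{A^e}(A,A\ot A)\ne0$.

Let $B=A[z;\sigma,\delta]$. It is free as a left and as a right $A$-module on the powers of $z$. For $\ba=a_1\ot\cdots\ot a_n$ put
$$\sigma\ba=\sigma a_1\ot\cdots\ot\sigma a_n,\qquad
\delta\ba=\sum_{j=1}^n\sigma a_1\ot\cdots\ot\sigma a_{j-1}\ot\delta a_j\ot a_{j+1}\ot\cdots\ot a_n.$$
We use the same notation for chains $a_0\ot\ba$. For $c=\sum a_0\ot\ba$ and $y\in B$ put
$$cy=\sum a_0y\ot\ba,\qquad \iota_\delta c=\sum a_0\delta(a_1)\ot a_2\ot\cdots\ot a_n,$$
with $\iota_\delta c=0$ if $n=0$. If $\eta$ is a cycle of $C(A,A_\sigma)$, then
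\begin{equation}\label{iota}
\hb(\eta z)=\iota_\delta\eta\quad\text{in } C(B,B).
\end{equation}
So $\iota_\delta$ induces the connecting map $H_n(A,A_\sigma)\to H_{n-1}(A,A)$ of the exact sequence $0\to A\to A+Az\to A_\sigma\to0$.

By \cite{GG} (see also \cite[Section 2]{LWW}), there is an exact sequence of $B$-bimodules
\begin{equation}\label{ses}
0\longrightarrow B_\sigma\ot_AB\overset{\rho}\longrightarrow B\ot_AB\longrightarrow B\longrightarrow0,\qquad\rho(1\ot1)=z\ot1-1\ot z,
\end{equation}
and $\rho$ lifts to the induced bar resolutions by
$$1\ot\ba\ot1\longmapsto z\ot\ba\ot1-1\ot\sigma\ba\ot z-1\ot\delta\ba\ot1.$$
Hence, for a $B$-bimodule $X$, the map $\Tor^{B^e}(X,\rho)$ is induced by
\begin{equation}\label{rho}
\rho_X:C(A,X_\sigma)\to C(A,X),\qquad x\ot\ba\longmapsto xz\ot\ba-zx\ot\sigma\ba-x\ot\delta\ba.
\end{equation}

The next lemma is a twisted form of Cartan's homotopy formula. The chain $\widehat\eta$ in its proof is modeled on the superpotential $\widehat w$ of \cite{HVZ}.

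\begin{lem}\label{cartan} If $\eta\in C_d(A,A_\sigma)$ is a cycle, then $\rho_B(\eta)=-\cB\iota_\delta\eta$ in $H_d(A,B)$.
\end{lem}
\begin{proof}
Put $B_1=A+Az$. Let $D\subseteq C(B,B)$ be spanned by the tensors with one entry in $B_1$ and all other entries in $A$. It is a subcomplex containing $C(A,B_1)$. The quotient $D/C(A,B_1)$ is spanned by the tensors
$$a_0\ot\cdots\ot a_r\ot m\ot a_{r+1}\ot\cdots\ot a_{r+s},\qquad m\in B_1/A=A_\sigma,\quad r,s\ge0.$$
It is the total complex of a double complex, whose row with index $s$ is the bar resolution of the left module $A_\sigma$ tensored with $(A/\k)^{\ot s}$. Let $q$ send the displayed tensor to $a_0m\ot a_1\ot\cdots\ot a_s$ if $r=0$, and to $0$ otherwise. Then $q$ is a quasi-isomorphism onto the shift of $C(A,A_\sigma)$.

For $\eta=\sum a_0\ot\ba$, set
$$\widehat\eta=\sum\sum_{i=0}^d(-1)^i\,a_0\ot\sigma a_1\ot\cdots\ot\sigma a_i\ot z\ot a_{i+1}\ot\cdots\ot a_d\in D.$$
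In $\hb\widehat\eta$, the faces which multiply $z$ by a neighbor add up to $\rho_B(\eta)$, because $\sigma(a)z-za=-\delta(a)$. The other faces cancel because $\eta$ is a cycle. Next, $\cB(\eta z)$ lies in $D$, and $\hb\cB(\eta z)=-\cB\iota_\delta\eta$ by (\ref{iota}). So $\widehat\eta$ and $\cB(\eta z)$ are cycles modulo $C(A,B_1)$. Both are sent to $\eta$ by $q$. They therefore have the same image under the connecting map to $H_d(A,B_1)$.
\end{proof}

\section{Nakayama automorphisms}\label{naka}

In this section $A$ is homologically smooth and $B=A[z;\sigma,\delta]$. By (\ref{ses}), $B$ is homologically smooth as well. Put
$$U^i=\Ext^i_{A^e}(A,A\ot A),\quad L^i=\Ext^i_{A^e}(A_\sigma,A\ot A),\quad\Omega^i=\Ext^i_{B^e}(B,B\ot B).$$
The computation behind (i) and (ii) below is that of \cite{LWW}.

\begin{prop}\label{omega} We have $\Omega^0=0$, and $L^i\cong U^i$ as vector spaces. Moreover, $L^i$ is an $A$-subbimodule of $\Omega^{i+1}$ with the following properties.

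{\rm(i)} The multiplication maps $L^i\ot_AB\to\Omega^{i+1}$ and $B\ot_AL^i\to\Omega^{i+1}$ are bijective.

{\rm(ii)} $zL^i+L^i=L^iz+L^i$.

{\rm(iii)} Assume $\pd_{A^e}A\le d$ and put $L=L^d$. Then $L_\sigma\cong U^d$, and $\Hom_{A^e}(L,X)\cong H_d(A,X_\sigma)$ for every $A$-bimodule $X$. If $X$ is a $B$-bimodule, an $A$-bimodule map $L\to X$ extends to a $B$-bimodule map $\Omega^{d+1}\to X$ if and only if $\rho_X$ kills its class.
\end{prop}
\begin{proof}
Apply $\Ext_{B^e}(-,B\ot B)$ to (\ref{ses}). Since $A$ is homologically smooth and $B^e$ is free over $A^e$, the map induced by $\rho$ is a $B$-bimodule map
$$\rho^*:B\ot_AU^i\ot_AB=\bigoplus_{r,s\ge0}z^sU^iz^r\longrightarrow B\ot_AL^i\ot_AB=\bigoplus_{r,s\ge0}z^sL^iz^r.$$
Here $L^i$ is the cohomology of the cochains with values in ${}_\sigma A\ot A$. In terms of the outer action on $B\ot B$, we have $(\rho^*f)(\ba)=zf(\ba)-f(\sigma\ba)z-f(\delta\ba)$. Take $f$ with values in $A\ot A$, and use $za=\sigma(a)z+\delta(a)$ and $az=z\sigma^{-1}(a)-\delta\sigma^{-1}(a)$. We obtain
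\begin{equation}\label{abc}
\rho^*(x)=\alpha(x)z-z\beta(x)+\gamma(x)\qquad(x\in U^i)
\end{equation}
with linear maps $\alpha,\beta,\gamma:U^i\to L^i$. The maps $\alpha$ and $\beta$ are induced by the isomorphisms of cochain complexes $f\mapsto(\sigma\ot1)f$ and $f\mapsto(1\ot\sigma^{-1})f\sigma^{\ot i}$, so they are bijective.

Induction on $s$, using $\beta$, shows that $\rho^*$ is injective and that $\bigoplus_rL^iz^r$ is a complement to its image. Induction on $r$, using $\alpha$, shows the same for $\bigoplus_sz^sL^i$. So $\Omega^0=0$, $\Omega^{i+1}$ is the cokernel of $\rho^*$, and (i) holds. Statement (ii) follows from (\ref{abc}).

For (iii), formula (\ref{tor}) gives
$$\Hom_{A^e}(L,X)\cong\Tor_d^{A^e}(X,A_\sigma)=H_d(A,X_\sigma)\cong\Hom_{A^e}(U^d,X_\sigma)$$
naturally in $X$, whence $L_\sigma\cong U^d$. The naturality of (\ref{tor}) over $B^e$ identifies $\Hom_{B^e}(\rho^*,X)$ with the map induced by $\rho_X$ on $H_d$. Its kernel is $\Hom_{B^e}(\Omega^{d+1},X)$.
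\end{proof}

Now let $A$ be twisted Calabi-Yau of dimension $d$ with Nakayama automorphism $\xi$. Choose a cycle $\eta$ representing a $\xi$-volume form, and a normalized cocycle $f$ whose class is sent to $1\in A_\xi$ by $\eta$. For a $d$-chain $c=\sum a_0\ot\ba$ and a linear map $\lambda:A\to A$, put
$$\langle c\rangle_\lambda=\sum f''(\ba)\,a_0\,\lambda(f'(\ba))\in A.$$
Thus $\langle\eta\rangle_\xi=1$. When $\sigma=\xi$, we define the {\it divergence} of $\delta$ by
$$\dv_\eta\delta=\langle\cB\iota_\delta\eta\rangle_{id}.$$
The class of $f$ generates $U^d$. So (\ref{pair}) shows that $\dv_\eta\delta=0$ if and only if $\cB\iota_\delta\eta=0$ in $H_d(A,A)$.

\begin{thm}\label{nak} With this notation, put $\kappa=\xi\sigma^{-1}$. Then $B$ is twisted Calabi-Yau of dimension $d+1$, with a Nakayama automorphism $\nu$ given by $\nu|_A=\kappa$ and
$$\nu(z)=\langle\sigma\eta\rangle_{\sigma\kappa}\,z+\langle\sigma\eta\rangle_{\delta\kappa}+\langle\delta\eta\rangle_\kappa-\langle\eta\rangle_{\kappa\delta}.$$
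If $\sigma=\xi$, then $\nu|_A=id$ and $\nu(z)=z+\dv_\eta\delta$.
\end{thm}
\begin{proof}
By Proposition \ref{omega}, $\Omega^i=0$ for $i\ne d+1$, and $\eta$ gives an isomorphism $L\to A_\kappa$. Let $e$ be the preimage of $1$. Then $\Omega^{d+1}$ is free on $e$ as a left and as a right $B$-module. The rule $ey=\nu(y)e$ therefore defines an automorphism $\nu$ of $B$ extending $\kappa$, and $ye\mapsto y$ is an isomorphism $\Omega^{d+1}\to B_\nu$. Its restriction to $L$ has class $\eta$. By Proposition \ref{omega}(iii) and (\ref{rho}), the chain
$$\rho_{B_\nu}(\eta)=\eta\,\nu(z)-(\sigma\eta)z-\delta\eta$$
is a boundary in $C(A,B_\kappa)$. Pair it with $f$ by (\ref{cap}), using
$$\nu(z)\kappa(a)=\xi(a)\nu(z)+\kappa\delta(a),\qquad z\kappa(a)=\sigma\kappa(a)z+\delta\kappa(a).$$
The result is
$$\nu(z)+\langle\eta\rangle_{\kappa\delta}-\langle\sigma\eta\rangle_{\sigma\kappa}z-\langle\sigma\eta\rangle_{\delta\kappa}-\langle\delta\eta\rangle_\kappa=0.$$

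If $\sigma=\xi$, then $y=\nu(z)-z$ satisfies $ya=\xi(a)y$ for $a\in A$, and $\rho_{B_\nu}(\eta)=\rho_B(\eta)+\eta y$. Pairing with $f$ and using Lemma \ref{cartan}, we get $y-\dv_\eta\delta=0$.
\end{proof}

\section{Cyclic tensor powers}\label{cyc}

This section prepares the proof of Theorem \ref{B}. We fix $d\ge1$, an algebra $A$, and a basis of $A$ containing $1$. Complexes are graded homologically, and $M[n]$ is $M$ placed in degree $n$. The letter $p$ denotes an odd prime, and $G=\Z/p$.

A {\it free complex} is a complex of bimodules $X=A\ot V\ot A$, where $V=V_0\op\cdots\op V_d$ has a fixed homogeneous basis, possibly infinite. Put
$$X^n=X\ot_A\cdots\ot_AX\quad(n\text{ factors}),\qquad E_n(X)=X^n/[A,X^n]=(V\ot A)^{\ot n}.$$
The complex $E_n(X)$ has a basis of {\it words} $v_1e_1\cdots v_ne_n$, in which the $v_i$ and $e_i$ are basis elements of $V$ and $A$. The group $G$ acts on $E_p(X)$ by rotation, with Koszul signs.

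An {\it arc} is a set of consecutive elements of $\Z/p$. Let $Y$ be another free complex, and let $g_i:X^{n_i}\to Y^{n_i}$ $(1\le i\le r)$ be homogeneous bimodule maps. Cut $\Z/p$ into arcs, and apply on each arc one of the $g_i$ of the same length. We call the resulting map $E_p(X)\to E_p(Y)$ an {\it arc map} in $g_1,\dots,g_r$.

A {\it model} $\m$ of $X$ consists of a finitely generated subring $\Lambda\subseteq\k$, a finite set $\cV$ of basis elements of $V$, and finite sets $\{1\}=\cE_0\subseteq\cE_1\subseteq\cdots\subseteq\cE_{2d+1}$ of basis elements of $A$, such that
$$\partial\cV\subseteq\Lambda(\cE_1\ot\cV\ot\cE_1),\qquad\cE_i\cE_j\subseteq\Lambda\cE_{i+j}\quad(i+j\le2d+1).$$
Here $\Lambda(\cdot)$ denotes the $\Lambda$-span. Let $E_n(\m)$ be the $\Lambda$-span of the words with
$$v_i\in\cV,\qquad e_i\in\cE_{2d+1-|v_i|-|v_{i+1}|}\qquad(i\in\Z/n).$$
It is a subcomplex of $E_n(X)$, free over $\Lambda$ and stable under rotation. It contains all words with letters in $\cV$ and $\cE_1$. The ring $\Lambda$ may always be enlarged.

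\begin{lem}\label{model} {\rm(i)} Any finite sets of scalars, of basis elements of $V$ and of basis elements of $A$ are contained in $\Lambda$, $\cV$ and $\cE_1$ for some model.

{\rm(ii)} Given a model $\m$ of $X$ and maps $g_1,\dots,g_r$ as above, there is a model $\m'$ of $Y$ such that, for every $p$, every arc map in $g_1,\dots,g_r$ carries $E_p(\m)$ into $E_p(\m')$.
\end{lem}
\begin{proof}
(i) Add to $\cV$ the basis elements occurring in $\partial\cV$, and repeat. This stops because $\partial$ lowers the degree. Add to $\cE_1$ the element $1$ and the basis elements of $A$ occurring in $\partial\cV$. For $m\geq2$, let $\cE_m$ consist of the basis elements occurring in the products $\cE_i\cE_{m-i}$, $0<i<m$. Finally, adjoin all coefficients to $\Lambda$.

(ii) There are finitely many tensors $v_1e_1\cdots e_{n_i-1}v_{n_i}$ with letters from $\m$. Each is sent by $g_i$ to a finite linear combination of tensors $a\,w_1e_1'\cdots e'_{n_i-1}w_{n_i}\,b$ of basis elements. Where two arcs meet, an arc map produces one of finitely many products $bea$ with $e\in\cE_{2d+1}$. By (i), we can choose $\m'$ to contain $\Lambda$, all these letters, the basis elements occurring in these products, and all coefficients.
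\end{proof}

Given a ring homomorphism from $\Lambda$ to the $p$-adic integers $\Z_p$, we put $\bar E_n(\m)=E_n(\m)\ot_\Lambda\F_p$. Let $D(G)$ be the derived category of $\F_pG$-modules. If $M$ is the degree $d$ part of $\bar E_1(\m)$, then the top degree part of $\bar E_p(\m)$ is $M^{\ot p}[pd]$. Since $p$ is odd, $G$ permutes these factors without signs.

The next lemma is our only use of topology. We write $(-)^{tG}$ for the Tate construction, and we quote two facts.

\begin{itemize}
\item[(a)] For a ring spectrum $R$ and a bimodule $Q$, the group $G$ acts by rotation on $\THH(R,Q^{\ot_Rp})$, and there is a map
$$\varphi:\THH(R,Q)\longrightarrow\THH(R,Q^{\ot_Rp})^{tG},$$
natural in $(R,Q)$, which for the sphere spectrum $R=\mathbb S$ is the Tate diagonal of \cite[Section III.1]{NS}. See \cite[Theorem D]{KMN}, and also \cite{La}. By naturality, $\varphi$ sends the class of $x\in\pi_0Q$ to the class of $x^{\ot p}$.
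\item[(b)] $\pi_i(H\F_p\wedge H\Z)=0$ for $0<i<2p-2$. This is part of the classical computation of the homology of Eilenberg-MacLane spectra.
\end{itemize}

\begin{lem}\label{frob} Assume $d\le2p-2$. Let $F:M^{\ot p}\to\F_p$ be a $G$-invariant linear map with $F(\eta^{\ot p})\ne0$ for some cycle $\eta\in M$. Then the chain map $F:\bar E_p(\m)\to\F_p[pd]$ is nonzero in $D(G)$.
\end{lem}
\begin{proof}
Consider the $\Lambda$-algebra of upper triangular matrices $(r_{ij})_{0\le i\le j\le2d+1}$ with $r_{ij}\in\Lambda\cE_{j-i}$. Let $R$ be its base change to $\Z_p$, and put $\bar R=R/pR$. The ring $R$ is torsion-free. Denote its diagonal idempotents by $\epsilon_i$, and put
$$Q=\bigoplus_{v\in\cV}\bar R\epsilon_{2d+1-|v|}\ot v\ot\epsilon_{|v|}\bar R.$$
The formulas for $\partial v$ make $Q$ a complex of projective $\bar R$-bimodules, where the coefficients in $\cE_1$ are read as entries just above the diagonal. Forming $E_n$ over $\bar R$, we have $E_n(Q)=\bar E_n(\m)$.

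For every bounded complex $Q'$ of projective $\bar R$-bimodules, passing from smash products to tensor products over $\F_p$ gives natural maps $\THH(R,Q')\to E_1(Q')$ and $\THH(R,Q'^{\ot_Rp})\to E_p(Q')$. The second is $G$-equivariant. So (a) gives a natural map
$$\psi:\THH(R,Q')\longrightarrow E_p(Q')^{tG}.$$
The complex $E_1(Q)$ computes the Hochschild homology of $\bar R$ with coefficients in $Q$. The map $\THH(R,Q)\to E_1(Q)$ comes from the simplicial map $Q\wedge R^{\wedge n}\to Q\ot\bar R^{\ot n}$. Each of these maps is $(2p-2)$-connected, by (b) and the torsion-freeness of $R$. Hence $\eta$ lifts to some $\widetilde\eta\in\pi_d\THH(R,Q)$. We claim that $F^{tG}\psi(\widetilde\eta)\ne0$, which proves the lemma.

The map $F$ factors through $E_p$ of the projection $Q\to Q_d[d]$. This projection sends $\widetilde\eta$ to $\eta\in M=\pi_d\THH(R,Q_d[d])$. For bounded complexes $K$ of $\F_p$-vector spaces, $\psi$ and $F$ define a natural transformation
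$$\THH(R,Q_d\ot K)\longrightarrow(M^{\ot p}\ot K^{\ot p})^{tG}\longrightarrow(K^{\ot p})^{tG}.$$
Its source and target are exact functors of $K$. For the target, note that a subcomplex $K'\subseteq K$ gives a filtration of $K^{\ot p}$ whose factors are $K'^{\ot p}$, $(K/K')^{\ot p}$, and complexes induced from the trivial group. So the value of the transformation at $K=\F_p[d]$ is the $d$-fold suspension of its value at $K=\F_p$.

On $\pi_0$, the latter is an additive map $M\to\widehat H^0(G,\F_p)=\F_p$. By (a) it agrees with $x\mapsto F(x^{\ot p})$ on words. The map $x\mapsto F(x^{\ot p})$ is also additive, because $F$ is invariant. So the two agree, and the claim follows.
\end{proof}

Let $\varepsilon:W\to\Z$ be the usual free resolution of the trivial module, with $W_i=\Z G$ for all $i\geq0$. Let $W^c$ be its subcomplex in degrees $\le c$. The following lemma says that, after tensoring with $W^c$, a homotopy can be applied equivariantly on many arcs at once.

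\begin{lem}\label{arcs} Let $g:X\to Y$ and $g':X^l\to Y^l$ be chain maps of bimodules, and let $h$ be a homotopy from $g^{\ot l}$ to $g'$. Let $p>l$ and $c\ge0$. Then
$$\varepsilon\ot E_p(g):W^c\ot_\Z E_p(X)\longrightarrow E_p(Y)$$
is $G$-homotopic to a chain map $\Phi$ with the following properties.

{\rm(i)} For each $w\in W^c$, the values of $\Phi$ and of the homotopy on $w\ot-$ are $\Z$-linear combinations of arc maps in $g,g',h$.

{\rm(ii)} Each arc map occurring in $\Phi$ applies $g'$ on at least $\lfloor p/l\rfloor-2c$ arcs.
\end{lem}
\begin{proof}
Put $q=\lfloor p/l\rfloor$ and $S_i=\{i,\dots,i+l-1\}\subseteq\Z/p$. Let $T\subseteq[0,1]^{\Z/p}$ consist of the points $t$ for which the arcs $S_i$ with $t_i>0$ are pairwise disjoint. It is a $G$-stable union of faces of the cube, and it contracts to the origin. Let $T_j\subseteq T$ be the subcomplex where at least $j$ coordinates equal $1$. Then $T_q\ne\emptyset$.

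We claim that the inclusion $T_j\to T_{j-2}$ is null-homotopic. For $r=0,\dots,q-1$ in turn, first shrink linearly to $0$ all $t_i$ with $S_i\cap S_{rl}\ne\emptyset$, and then raise $t_{rl}$ to $1$. This homotopy stays in $T$. It ends in a constant map, since every $S_i$ meets some $S_{rl}$. During step $r$, the $r$ coordinates $t_0,t_l,\dots,t_{(r-1)l}$ equal $1$. Of the coordinates originally equal to $1$, only those whose arcs meet $\{0,\dots,(r+1)l-1\}$ have been touched. These arcs are disjoint, so there are at most $r+2$ of them. Thus at least $r+j-(r+2)$ coordinates equal $1$ at all times, which proves the claim.

Write $C_*$ for cellular chains. By the claim, each reduced cycle of $T_j$ bounds in $T_{j-2}$. Induction on $i$ then gives an augmentation-preserving $G$-chain map $\chi:W^c\to C_*(T_{q-2c})$ with $\chi(W_i)\subseteq C_i(T_{q-2i})$. Since $T$ is contractible and $W^c$ is free, $\chi$ is $G$-homotopic in $C_*(T)$ to $w\mapsto\varepsilon(w)[0]$, where $[0]$ is the origin.

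The triple $(g^{\ot l},g',h)$ is a chain map $C_*([0,1])\ot X^l\to Y^l$. Given a set $\Sigma$ of disjoint arcs of length $l$, take the tensor product of copies of this map on the arcs of $\Sigma$ and of $g$ at the other places. This is a chain map $C_*([0,1]^\Sigma)\ot E_p(X)\to E_p(Y)$. These maps are compatible with inclusions of sets $\Sigma$ and with rotation. So they define a $G$-chain map
$$\Psi:C_*(T)\ot E_p(X)\longrightarrow E_p(Y).$$
On a cell, $\Psi$ is up to sign the arc map which applies $g'$ where $t_i=1$, $h$ where $0<t_i<1$, and $g$ elsewhere. At the origin it is $E_p(g)$. Take $\Phi=\Psi\circ(\chi\ot1)$, with the homotopy induced by that of $\chi$.
\end{proof}

\section{Nilpotent ideals}\label{nilp}

\begin{thm}\label{nil} Let $A$ be an algebra with $\pd_{A^e}A\le d$, let $\tau$ be an automorphism of $A$, and let $I$ be a nilpotent ideal with $\tau(I)=I$. Then $H_d(A,I_\tau)=0$.
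\end{thm}
\begin{proof}
If $d=0$, then $A$ is separable and $I=0$. Assume $d\ge1$ and $I^n=0$.

The bimodule $A_\tau$ has a projective resolution of length $d$. By Eilenberg's swindle, it has a resolution $Y$ which is a free complex. Let $X$ be the part in degrees $\le d$ of a free resolution of $I_\tau$, and let $\phi:X\to Y$ lift the inclusion. Suppose that $H_d(A,I_\tau)\ne0$. Since $H_d(A,-)$ is left exact, there is a cycle $\eta\in E_1(X)$ of degree $d$ with $\phi\eta\ne0$ in $E_1(Y)$. Let $f:E_1(Y)_d\to\k$ be the coefficient of a word which occurs in $\phi\eta$.

\smallskip
{\it Step 1: data independent of $p$.} The map $Y\to A_\tau$ is a homotopy equivalence of left modules. So $Y^m$ is a free resolution of $A_{\tau^m}$ for every $m\geq1$. The composite $X^n\to Y^n\to A_{\tau^n}$ has image $I^n=0$. Hence there is a homotopy $h_0$ from $\phi^{\ot n}$ to $0$. Put
$$l=12nd,\qquad\gamma=\frac1{12n(1+2dl)},\qquad r=d/\gamma\in\Z.$$
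Since $A_{\tau^l}$ has a projective resolution of length $d$, there is a homotopy $h$ from the identity of $Y^l$ to a chain map $\pi$ which vanishes in degrees $>d$.

Let $x\in1\ot V_d\ot A\subseteq X_d$ represent $\eta$, and write $\phi(x)=\sum_\alpha a_\alpha\ot w_\alpha\ot b_\alpha$. Define a square matrix $\Gamma$ by $\Gamma_{\alpha\beta}=f(w_\alpha\ot b_\alpha a_\beta)$. Then $\tr\Gamma=f(\phi\eta)\ne0$, and for every $p$ we have
\begin{equation}\label{trace}
f^{\ot p}\big(E_p(\phi)(\eta^{\ot p})\big)=\tr\Gamma^p.
\end{equation}

By Lemma \ref{model}, we can choose a model $\m$ of $X$ with $\eta\in E_1(\m)$, and then models $\m_0,\dots,\m_r$ of $Y$, such that for all $p$:
\begin{itemize}
\item arc maps in $\phi,h_0$ carry $E_p(\m)$ into $E_p(\m_0)$;
\item arc maps in $id_Y,\pi,h$ carry $E_p(\m_i)$ into $E_p(\m_{i+1})$.
\end{itemize}
We may assume that all these models have the same ring $\Lambda$, and that $\Lambda$ contains $(\tr\Gamma)^{-1}$ and the entries of $\Gamma$.

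By the Nullstellensatz, $\Lambda$ maps to a number field. Infinitely many primes split completely in this field, so there are homomorphisms $\Lambda\to\Z_p$ for infinitely many $p$. Fix one with $p$ large in terms of $n$ and $d$, and put
$$c=\lfloor p/(3n)\rfloor,\qquad c'=\lfloor\gamma p\rfloor.$$
Let $\phi_i:\bar E_p(\m)\to\bar E_p(\m_i)$ be the map induced by $E_p(\phi)$.

\smallskip
{\it Step 2: $\phi_r\ne0$ in $D(G)$.} Let $F=f^{\ot p}\circ\phi_r:\bar E_p(\m)\to\F_p[pd]$. Over $\F_p$, formula (\ref{trace}) gives $F(\eta^{\ot p})=\tr\Gamma^p=(\tr\Gamma)^p\ne0$. By Lemma \ref{frob}, $F$ is nonzero in $D(G)$, and so is $\phi_r$.

\smallskip
{\it Step 3: two applications of Lemma \ref{arcs}.} First apply the lemma to $(\phi,0,h_0)$, with arcs of length $n$ and with $W^c$. As $\lfloor p/n\rfloor-2c\ge1$, the resulting map $\Phi$ is zero. Hence
\begin{equation}\label{first}
\varepsilon\ot\phi_0:W^c\ot\bar E_p(\m)\longrightarrow\bar E_p(\m_0)\quad\text{is zero in }D(G).
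\end{equation}

Next apply it to $(id_Y,\pi,h)$, with arcs of length $l$ and with $W^{c'}$. Put $j=\lfloor p/l\rfloor-2c'$, which is positive for large $p$. An arc map which applies $\pi$ on at least $j$ arcs kills all words of degree greater than $jd+(p-jl)d$. Now $j\le p/l$ and $p-jl\le l(1+2c')$, so
$$c'+jd+(p-jl)d\ \le\ \gamma p(1+2dl)+\frac{dp}{l}+dl\ =\ \frac p{6n}+dl\ \le\ c$$
for large $p$. Thus $\Phi$ vanishes in degrees $>c$, and it factors through its image. Let $\theta_i:\bar E_p(\m_i)\to\bar E_p(\m_{i+1})$ be induced by the inclusion. We have shown that
\begin{equation}\label{second}
\varepsilon\ot\theta_i:W^{c'}\ot\bar E_p(\m_i)\longrightarrow\bar E_p(\m_{i+1})
\end{equation}
factors in $D(G)$ through a complex concentrated in degrees $\le c$.

\smallskip
{\it Step 4: $\phi_r=0$ in $D(G)$.} For every complex $Z$ and every $m\ge0$ there is an exact triangle
$$W^m\ot Z\longrightarrow Z\longrightarrow(W/W^m)\ot Z\longrightarrow.$$
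Recall that $D(G)$ has no nonzero maps from a complex in degrees $>m$ to a complex in degrees $\le m$. We show by induction that $\phi_i$ factors in $D(G)$ through a complex $Z_i$ concentrated in degrees $>c+i(c'+1)$.

By (\ref{first}), we may take $Z_0=(W/W^c)\ot\bar E_p(\m)$. Suppose that $\phi_i$ factors through $u:Z_i\to\bar E_p(\m_i)$. The composite of $W^{c'}\ot Z_i\to Z_i$ with $\theta_iu$ equals $(\varepsilon\ot\theta_i)\circ(1\ot u)$. Its source lies in degrees $>c$, and it factors through (\ref{second}), so it is zero. Hence $\theta_iu$, and with it $\phi_{i+1}=\theta_i\phi_i$, factors through $Z_{i+1}=(W/W^{c'})\ot Z_i$.

Finally, $r(c'+1)>r\gamma p=pd$, while $\bar E_p(\m_r)$ lies in degrees $\le pd$. So $\phi_r=0$ in $D(G)$, contradicting Step 2.
\end{proof}

\begin{cor}\label{reduced} A twisted Calabi-Yau algebra has no nonzero nilpotent central elements.
\end{cor}
\begin{proof}
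Let $x$ be central and nilpotent. The central element $x\ot1-1\ot x$ of $A^e$ kills $A$, so it kills $\Ext^d_{A^e}(A,A\ot A)\cong A_\xi$. Hence $\xi(x)=x$, and $I=xA$ is a $\xi$-stable nilpotent ideal. Multiplication by $x$ is an element of $\Hom_{A^e}(A_\xi,I_\xi)\cong H_d(A,I_\xi)=0$.
\end{proof}

\section{Skew polynomial algebras with coefficients in homologically smooth algebras}\label{last}

We can now prove Theorem \ref{A}.

\begin{thm}\label{main} Let $A$ be homologically smooth, and let $B=A[z;\sigma,\delta]$. The following are equivalent:
\begin{itemize}
\item[(i)] $B$ is Calabi-Yau of dimension $d+1$;
\item[(ii)] $A$ is twisted Calabi-Yau of dimension $d$ with Nakayama automorphism $\sigma$, and $\dv_\eta\delta=0$ for some $\sigma$-volume form $\eta$.
\end{itemize}
\end{thm}
\begin{proof}
(ii)$\Longrightarrow$(i). By Theorem \ref{nak}, the identity is a Nakayama automorphism of $B$.

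(i)$\Longrightarrow$(ii). By Proposition \ref{omega}, $U^i=0$ for $i\ne d$. Hence $\pd_{A^e}A=d$, and $A$ has finite global dimension. Identify $\Omega^{d+1}$ with $B$. Then $L=L^d$ is an $A$-subbimodule of $B$ such that $L\ot_AB\to B$ is bijective and $zL+L=Lz+L$. We show that $L=A$.

\smallskip
{\it Step 1: the right $A$-module $L$ is finitely generated and projective.} The functor $-\ot_AB$ is faithfully exact and sends $L$ to $B$, so $L$ is finitely presented. Let $m<\infty$ be its flat dimension. The right $A$-module $B/L=L\ot_A(B/A)$ has an exhaustive filtration with factors $L_{\sigma^i}$, so its flat dimension is at most $m$. Therefore $\Tor_m^A(L,-)$ embeds in $\Tor^A_m(B,-)$. As $B$ is free over $A$, we get $m=0$.

Choose a dual basis $l_i\in L$, $\lambda_i\in\Hom_A(L,A)$. The map $\lambda_i\ot1:B=L\ot_AB\to B$ is right $B$-linear, so it is left multiplication by some $y_i\in B$. Then
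\begin{equation}\label{dual}
y_iL\subseteq A,\qquad\sum_il_iy_i=1.
\end{equation}
Write the elements of $B$ as $\sum a_iz^i$. Let $n$ be the largest degree of an element of $L$, and let $I\ne0$ be the ideal of coefficients of $z^n$ in elements of $L$. Taking this coefficient is a surjective bimodule map $L\to I_{\sigma^n}$, so $I$ is finitely generated as a right ideal. Comparing coefficients of $z^{n+1}$ in $zL+L=Lz+L$ gives $\sigma(I)=I$.

\smallskip
{\it Step 2: if $I$ is not nilpotent, then $n=0$.} Put
$$J=\{a\in A\mid aI^s=0\text{ for some }s\ge1\}.$$
This is a proper ideal with $\sigma(J)=J$. If $aI^s=0$ and $x\in I^s$, then $\delta(a)x=-\sigma(a)\delta(x)$. Hence $\delta(a)I^{2s}\subseteq\sigma(a)I^s=0$. So $\delta(J)\subseteq J$, and $JB=\bigoplus_iJz^i$ is a proper ideal of $B$. Since $I$ is a finitely generated right ideal, $aI\subseteq J$ implies $a\in J$.

By (\ref{dual}), some $y=y_i$ is not in $JB$. Let $az^m$ be its leading term modulo $JB$. Then $a\sigma^m(I)=aI\not\subseteq J$. So there is $l\in L$ such that $yl$ has degree $m+n$ modulo $JB$. But $yl\in A$, so $n=0$.

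\smallskip
{\it Step 3: conclusion.} By Proposition \ref{omega}(iii), the nonzero map $L\to I_{\sigma^n}$ is a nonzero class in $H_d(A,I_{\sigma^{n+1}})$. By Theorem \ref{nil}, $I$ is not nilpotent. Hence $n=0$. Thus $L$ is an ideal of $A$ with $LB=B$, and so $L=A$.

Now $U^d\cong L_\sigma=A_\sigma$. So $A$ is twisted Calabi-Yau with Nakayama automorphism $\sigma$, and the identification $L=A$ is a $\sigma$-volume form $\eta$. It extends to the isomorphism $\Omega^{d+1}=B$, so $\rho_B(\eta)=0$ in $H_d(A,B)$. The map $H_d(A,A)\to H_d(A,B)$ is injective, and Lemma \ref{cartan} gives $\cB\iota_\delta\eta=0$.
\end{proof}

\begin{cor}\label{skew} Let $\sigma$ be an automorphism of an arbitrary algebra $A$. Then $A[z;\sigma]$ is Calabi-Yau of dimension $d+1$ if and only if $A$ is twisted Calabi-Yau of dimension $d$ with Nakayama automorphism $\sigma$.
\end{cor}
\begin{proof}
It is enough to show that $A$ is homologically smooth whenever $B=A[z;\sigma]$ is. The inclusion $A\to B$ has the retraction $z\mapsto0$. So $A$ is a retract of $A\ot^{\mathbf L}_BA=A^e\ot^{\mathbf L}_{B^e}B$ in the derived category of $A^e$, and this complex is perfect.
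\end{proof}

Every connected graded AS-regular algebra is twisted Calabi-Yau as a graded algebra \cite[Lemma 1.2]{RRZ}. It therefore has a graded Nakayama automorphism $\xi$ and a homogeneous $\xi$-volume form $\eta$. For Koszul algebras and $\deg z=1$, the next corollary corresponds to the criterion which follows from \cite{SG}.

\begin{cor}\label{graded} Let $A$ be AS-regular, not necessarily Koszul or Noetherian. A graded Ore extension $A[z;\sigma,\delta]$ is Calabi-Yau if and only if $\sigma=\xi$ and $\dv_\eta\delta=0$.
\end{cor}
\begin{proof}
A $\sigma$-volume form has the shape $\eta u$, where $u$ is a unit with $\xi(a)u=u\sigma(a)$ for all $a\in A$. The degree zero part $u_0$ of $u$ is a nonzero scalar. Comparing lowest degree terms gives $\sigma=\xi$. Since $\cB\iota_\delta$ is homogeneous, $\cB\iota_\delta(\eta u)=0$ implies $u_0\cB\iota_\delta\eta=0$. Now apply Theorem \ref{main}.
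\end{proof}

\begin{exa} In the ungraded case the choice of volume form matters. Let $A=\k[x^{\pm1}]$ and $\delta=h\frac d{dx}$. The volume forms are the nonzero scalar multiples of the forms $x^m\,dx$, and $\cB\iota_\delta(x^m\,dx)=d(x^mh)$. So $A[z;id,\delta]$ is Calabi-Yau exactly when $h$ is a scalar multiple of a power of $x$.
\end{exa}

\begin{exa}\label{sharp} Smoothness cannot be omitted from Theorem \ref{main}.

(i) Let $A=\k[x]/(x^2)$, $\sigma(x)=-x$ and $\delta(x)=1$. The assignment $x\mapsto e_{12}$, $z\mapsto e_{21}+te_{12}$ identifies $A[z;\sigma,\delta]$ with $M_2(\k[t])$, which is Calabi-Yau of dimension $1$. But $A$ has infinite global dimension.

(ii) Let $A$ be the free algebra on $w$ and $x_i,y_i$ $(i\ge0)$. Define a derivation by $\delta(x_i)=x_{i+1}$, $\delta(y_i)=y_{i+1}$ and $\delta(w)=[y_0,x_0]$. Then
$$A[z;id,\delta]=\k\langle x_0,y_0,z,w\rangle/([x_0,y_0]+[z,w]).$$
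This algebra is Calabi-Yau of dimension $2$, since its relation has an invertible antisymmetric matrix (cf.\ \cite[Section 3]{HVZ}). Here $A$ is a domain of global dimension $1$. It is not homologically smooth, because the kernel of $A\ot A\to A$ is a free bimodule of infinite rank.
\end{exa}

\begin{rem} The characteristic enters the proof of Theorem \ref{main} only through Theorem \ref{nil}. So Theorem \ref{nak} holds over every field, and Theorem \ref{main} holds over every field when $A$ is semiprime. We do not know whether Theorem \ref{nil} is true in positive characteristic.
\end{rem}

\end{document}
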